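# Finite selection theorem for systems with inheritance and its smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit diversity of kinetic systems with conservation of support is studied. By Gorban's selection theorem, their $\omega$-limit distributions generically have "almost finite" supports. We show that the supports are generically finite for $C^\infty$ reproduction coefficients, and for no finite order of smoothness. In the $C^\infty$ case the number of surviving traits is bounded on an open dense set of systems, whatever the dynamics, and the peaks narrow at a power rate. For each finite $r$ there is an open set of $C^r$ systems in which a generic system sustains infinitely many traits. For $r\ge2$ this coexistence is driven by a horseshoe. In the class of continuous systems, almost every system has limit distributions with no atoms at all.

## 1 Introduction: Finite or almost finite?

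A population that reproduces without mutations can lose traits but cannot gain them. The standard model is the *system with inheritance*

$$\frac{d\mu}{dt}=k_\mu\times\mu. \tag{1}$$

Here $\mu$ is a non-negative measure on a compact space $X$ of traits. The reproduction coefficient $k_\mu$ is a function on $X$ that may depend on $\mu$ non-linearly. How much diversity is left as $t\to\infty$?

Gorban [1] answered this question for continuous coefficients. Fix a positive sequence $\varepsilon_n\to0$. For almost every system, if $\operatorname{supp}\mu_0=X$, the support of every $\omega$-limit distribution is *almost finite*: for each $\delta>0$ there is an $n$ such that $n$ points approximate it to within $\delta\varepsilon_n$. "Almost every" means that the exceptional set $Y$ is *completely thin*: for each compact $K$, the continuous $K$-parametrized families of systems that meet $Y$ form a set of first category. It is remarked in [1], without proof, that smoothness sometimes gives true finiteness. The purpose of this paper is to find the smoothness required.

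Except in Section 4.2, $X=[0,1]^d$ with $d\ge1$. The phase space $M$ consists of the non-negative measures of mass at most $R$, with the weak$^*$ topology. We write $[\mu,f]=\int f\,d\mu$ and consider solutions that stay in $M$. They have the form

$$\mu_t=e^{u_t}\mu_0,\qquad u_t=\int_0^tk_{\mu_\tau}\,d\tau. \tag{2}$$

Let $Q^r$ be the space of continuous maps $k:M\to C^r(X)$ that have a continuous derivative $k':M\times X\to C^r(X)$, in the sense that

$$k_\nu-k_\mu=\int_0^1\!\!\int_X k'(\mu+s(\nu-\mu),y)\,(\nu-\mu)(dy)\,ds.$$

It is a Banach space with the norm $\sup\|k_\mu\|_{C^r}+\sup\|k'(\mu,y)\|_{C^r}$. It contains the Lotka–Volterra systems with smooth kernels. Its elements are Lipschitz in total variation, so solutions of (1) are unique. The Fréchet space $Q^\infty=\bigcap_r Q^r$ is dense in each $Q^r$, by Bernstein approximation in $x$.

We say that a system has *finite selection* if every $\omega$-limit distribution of every solution with $\operatorname{supp}\mu_0=X$ has finite support.

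**Theorem 1.** *Finite selection is generic in $Q^r$ if and only if $r=\infty$. More precisely:*

*(a) Outside a closed, completely thin subset of $Q^\infty$, finite selection holds, with a locally uniform bound on the number of points.*

*(b) For every finite $r\ge0$ there is a non-empty open set $U\subset Q^r$ of systems that leave $M$ positively invariant, such that finite selection fails on a residual subset of $U$.*

Work after [1] has mostly concerned steady states. Gyllenberg and Meszéna [2] showed that steady coexistence of infinitely many strategies is structurally unstable; see also the review [3]. Convergence to stable distributions was studied in [4,5] under structural assumptions on the competition. Oscillations and chaos are known to let the number of species exceed the number of resources [6,7]. Theorem 1 covers all of these dynamical regimes.

Several ideas are borrowed. The optimality principle, the perturbation by bumps on a finite net and the use of Burg-type entropy come from [1]. Part (a) uses Tougeron's theorem on infinite codimension [8] and Wongkew's estimate of tubes [9]. Part (b) is modelled on the Newhouse phenomenon [10] and on Berger's robust control of jets [11]. Its steering argument is related to the control of Birkhoff sums in [12], and its Lemma 2 is a local relative of the theorem on clean flexes in [13].

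Section 2 proves part (a) in a stronger form. Section 3 proves part (b) for $r\ge2$. Section 4 treats $r=0,1$ and the original class of continuous systems. Throughout, $C$ denotes a constant that may change from line to line.

## 2 Finite Selection Theorem

### 2.1 Optimality principle at finite times

We say that $f$ has *$(N,C,\kappa)$-peaks* if, for every $\delta>0$, the set $\{f\ge\max f-\delta\}$ can be covered by $N$ balls of radius $C\delta^\kappa$.

**Proposition 1.** *Let $\mu_t=e^{tf_t}\mu_0\in M$ and $\operatorname{supp}\mu_0=X$. Suppose that the $f_t$ have $(N,C,\kappa)$-peaks and a common Lipschitz constant. Then:*

1. *Every $\omega$-limit distribution is supported on at most $N$ points.*
2. *If $\mu_0$ dominates a positive multiple of Lebesgue measure and $p>0$, the mass of $\mu_t$ outside suitable $N$ balls of radius $O((\log t/t)^\kappa)$ is at most $Rt^{-p}$.*

*Proof.* Let $L$ be the Lipschitz constant, and let $\beta(h)>0$ be the infimum of the $\mu_0$-masses of balls of radius $h$ centred in $X$. Integration near a maximum point of $f_t$ gives
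$$R\ge\beta(h)\exp\big(t(\max f_t-Lh)\big).$$
Hence $\Delta_t=\max(0,\max f_t)\to0$. In case 2, the choice $h=1/t$ gives $\Delta_t=O(\log t/t)$.

The set $\{f_t\le-p\log t/t\}$ has $\mu_t$-mass at most $Rt^{-p}$. Its complement is covered by $N$ balls of radius $C(\Delta_t+p\log t/t)^\kappa$. This proves statement 2. Statement 1 follows by passing to a subsequence of times along which the centres converge. ∎

### 2.2 How many peaks can a smooth function have?

Let $\mathcal E$ be the ring of smooth germs at $0\in\mathbb R^n$ and $\mathfrak m$ its maximal ideal. Let $I(h)$ be the ideal generated by the partial derivatives of $h$. In the space of $j$-jets put

$$\Sigma^j_n=\{h:\ \dim\mathcal E/(I(h)+\mathfrak m^j)\ge j\}.$$

This is a rank condition, so the set is algebraic. It is invariant under rescaling of $h$ and of the variables.

If the jet of $h$ lies outside $\Sigma^j_n$, two consecutive ideals $I(h)+\mathfrak m^i$, $0\le i\le j$, coincide. Nakayama's lemma then gives

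$$\mathfrak m^j\subset I(h),\qquad \dim\mathcal E/I(h)<j. \tag{3}$$

Call $f\in C^\infty(X)$ *$j$-regular* if, on every closed face $\Phi$ of dimension $n\ge1$ (including $X$), all $j$-jets of $f|_\Phi$ lie outside $\Sigma^j_n$.

**Proposition 2.** *Let $K\subset C^\infty(X)$ be a compact set of $j$-regular functions. There are $N,C,\kappa,J$ and $\varepsilon>0$ such that every function within $C^J$-distance $\varepsilon$ of $K$ has $(N,C,\kappa)$-peaks.*

*Proof.* Fix $f_0\in K$, a face $\Phi$ of dimension $n\ge1$, and a point of $\Phi$, taken as the origin. Put $m=j^n$ and $J=dj^d+1$. By (3), $x_l^j=\sum_ib_{li}\partial_if_0$ with smooth $b_{li}$, on a closed box $V$ that is a neighbourhood of the origin in $\Phi$. If $\|f-f_0\|_{C^J}\le\varepsilon$, then

$$x_l^j=G_l+e_l,\qquad G_l=\sum_ib_{li}\partial_if,\qquad\|e_l\|_{C^{nm}(V)}\le C\varepsilon. \tag{4}$$

Let $Z\subset V$ consist of $m+1$ points at which $|\nabla_\Phi f|\le\delta$, and let $h$ be their least mutual distance. We claim that $h\le C\delta^{1/m}$ if $\varepsilon$ is small.

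Let $\mathcal P$ be the space of polynomials of degree at most $m$ in each variable, with the $\ell^1$ norm $|p|$ of the coefficients. For $v:Z\to\mathbb R$ put $\|v\|=\min\{|p|:p\in\mathcal P,\ p|_Z=v\}$. Two estimates hold with constants independent of $Z$:

$$\|v\|\le Ch^{-m}\max|v|,\qquad\|g|_Z\|\le C\|g\|_{C^{nm}(V)}.$$

For the first, interpolate by products of $m$ affine factors, each separating two points of $Z$. For the second, use Newton interpolation on the product grid spanned by $Z$. Its divided differences are bounded by derivatives of $g$.

Let $\mathcal P_0$ be spanned by the $m$ monomials whose exponents are all less than $j$. Given $v$, take a minimizing $p$ and write $p=p_0+\sum_lx_l^jp_l$, with $p_0\in\mathcal P_0$ and $|p_l|\le|p|$. By (4),

$$\|v-p_0|_Z\|\le C(\delta h^{-m}+\varepsilon)\|v\|.$$

If the factor on the right were at most $1/2$, iteration would show that $\mathcal P_0$ restricts onto $\mathbb R^Z$. This is impossible, because $m<m+1$. The claim follows.

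Thus $V\cap\{|\nabla_\Phi f|\le\delta\}$ is covered by $m$ balls of radius $C\delta^{1/m}$. Now use the compactness of the faces and of $K$. For all $f$ near $K$ and $\delta\le1$, the sets $\Phi\cap\{|\nabla_\Phi f|\le\delta\}$ are covered by a bounded number of balls of radius $C\delta^{1/j^d}$.

Finally, let $f(x)\ge\max f-\delta$ with $\delta$ small. If $x_l\in[\sqrt\delta,1-\sqrt\delta]$, Taylor's formula with steps $\pm\sqrt\delta$ gives $|\partial_lf(x)|\le C\sqrt\delta$. Round the remaining coordinates to $0$ or $1$. This moves $x$ by at most $\sqrt{d\delta}$, to a vertex or to a point of a face $\Phi$ where $|\nabla_\Phi f|\le C\sqrt\delta$. So $\kappa=1/(2j^d)$ works, and larger $\delta$ are handled by increasing $C$. ∎

### 2.3 One perturbation for a whole compact family

Transversality handles finite-parameter families. The family of average reproduction coefficients is in general infinite-dimensional, so we use a rapidly oscillating perturbation instead.

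**Proposition 3.** *For every compact $K\subset C^\infty(X)$ there are arbitrarily small $a\in C^\infty(X)$ such that, for some $j$, all functions in $a+K$ are $j$-regular.*

*Proof.* First, $\operatorname{codim}\Sigma_n^j\to\infty$ as $j\to\infty$ [8]. We recall the argument, working with complex jets and formal power series. By (3), $\Sigma_n^{j'}$ projects into $\Sigma_n^j$ for $j'>j$. If $p$ has degree at most $j$, then $\tilde p=p+\sum_l x_l^{j+1}$ has $\dim\mathcal E/I(\tilde p)\le j^n$, because its partial derivatives have leading terms $(j+1)x_l^j$. So for $j'>j^n$ no fibre of the projection lies in $\Sigma_n^{j'}$. Applied to each irreducible component of $\Sigma^j_n$, this shows that the codimension increases strictly. The real dimension does not exceed the complex one.

We also use the following consequence of [9]. If a real algebraic set has codimension at least $c$, its $\rho$-neighbourhood meets any ball of a fixed radius in volume $O(\rho^c)$, uniformly in the centre of the ball.

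Fix $s\ge1$, and let $D$ be the number of monomials of degree at most $s$ in $d$ variables. Choose $j>s$ so that all $\Sigma_n^j$, $n\le d$, have codimension at least some $c>d+(s+1)D$. Let $g$ be uniformly distributed in the unit ball of the space of trigonometric polynomials of degree at most $j$ in each variable. Put

$$a(x)=\lambda^{-s}g(\lambda x),\qquad\text{so that }\|a\|_{C^{s-1}}=O(1/\lambda).$$

Take $f\in K$ and a point $x$ of a face $\Phi$. For $y$ parallel to $\Phi$, the $j$-jet of $y\mapsto\lambda^s(a+f)(x+y/\lambda)$ is $\mathcal J_\theta g+p$. Here $\mathcal J_\theta g$ is the jet of $g$ along $\Phi$ at $\theta=\lambda x\bmod2\pi$, and $p$ has the coefficients $\lambda^{s-|\alpha|}\partial^\alpha f(x)/\alpha!$.

These coefficients are $O(\lambda^s)$ for $|\alpha|\le s$, and $O(1/\lambda)$ for $|\alpha|>s$. Hence all the pairs $(\theta,p)$ that occur are covered by $O(\lambda^{d+(s+1)D})$ balls of radius $O(1/\lambda)$.

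The linear maps $\mathcal J_\theta$ are onto, so $\mathcal J_\theta g$ has bounded density and bounded support, uniformly in $\theta$. At the centre of one ball, $\mathcal J_\theta g+p$ therefore lies within $O(1/\lambda)$ of $\Sigma_n^j$ with probability $O(\lambda^{-c})$. Summing over the balls and the faces, we find that $a+K$ is $j$-regular with probability tending to one as $\lambda\to\infty$. Since $s$ is arbitrary, the proposition follows. ∎

### 2.4 Selection efficiency

**Theorem 2 (Finite selection).** *Let $B\subset C^\infty(X)$ be bounded in each $C^j$ norm. For every $a$ in an open dense subset of $C^\infty(X)$ there are $N,J,\kappa$ and $\varepsilon>0$ with the following property. Let $b_t$ be any continuous path in $C^J(X)$ that stays within distance $\varepsilon$ of $B$. Then both conclusions of Proposition 1 hold for every solution in $M$ of*

$$\frac{d\mu}{dt}=(a+b_t)\times\mu,\qquad\operatorname{supp}\mu_0=X.$$

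*Proof.* The closed convex hull $K$ of $B$ is compact in $C^\infty(X)$. Consider the functions $a$ such that, for some $J$, all functions in a $C^J$-neighbourhood of $a+K$ have peaks with common constants. This set is open by its definition and dense by Propositions 2 and 3. By convexity, the averages $f_t=a+t^{-1}\int_0^tb_\tau\,d\tau$ stay within $\varepsilon$ of $a+K$. Proposition 1 applies. ∎

Only the intrinsic growth rate $a$ is perturbed. The term $b_t$ may include non-linear interactions, delays, resource dynamics or external forcing.

To deduce Theorem 1(a), let $O\subset Q^\infty$ be the open set of systems near which finite selection holds with a common bound. Given a compact family of systems, let $B$ be the set of all their values $k_\mu$. By Theorem 2, an arbitrarily small translation moves the whole family into $O$. So, for each compact $K$, the continuous maps $K\to O$ are open and dense among the maps $K\to Q^\infty$. The complement of $O$ is therefore completely thin.

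## 3 Example: Infinite coexistence driven by a horseshoe

Let $2\le r<\infty$. In this section points of $X$ are written $(x,x')$, with $x\in[0,1]$ and $x'\in[0,1]^{d-1}$. The *edge* $\{x'=0\}$ is identified with $[0,1]$. Functions of $x$ are regarded as functions on $X$ independent of $x'$.

Three resident traits will oscillate chaotically. The choice of their itinerary will control the growth of all the other traits.

### 3.1 The resident dynamics

Take distinct $p_1,p_2,p_3\in(0,1)$ and smooth functions $\psi_i(x)$ with $\psi_i(p_l)=\delta_{il}$. Put
$$\mathbf N(\mu)=([\mu,\psi_i])_{i=1}^3,\qquad \mu^z=\sum_ie^{z_i}\delta_{p_i}\quad(z\in\mathbb R^3).$$
In the region $\sum e^{z_i}<R/2$, embed a solid torus with coordinates $\theta\in\mathbb R/\mathbb Z$ and $(\xi,\eta)\in[-4,4]^2$.

Choose a smooth odd function $h$ with $h=1/2$ on $[1/8,\infty)$. There is a smooth, compactly supported vector field $v(z)$ that has $\dot\theta=1$ along the orbits considered below and performs these four motions during one turn:

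$$\eta\mapsto\eta/8,\qquad\eta\mapsto\eta+h(\xi),\qquad\xi\mapsto\xi-h(\eta),\qquad\xi\mapsto8\xi.$$

On the strips $S_\sigma=\{|\xi-\sigma/2|\le1/4,\ |\eta|\le1\}$, $\sigma=\pm1$, its return map is $(\xi,\eta)\mapsto(8(\xi-\sigma/2),\ \eta/8+\sigma/2)$.

Define $V$ by $V(e^{z_1},e^{z_2},e^{z_3})=v(z)$, extended by zero. With $|x'|_1$ the sum of the coordinates of $x'$, put

$$k^0_\mu(x,x')=\sum_i\psi_i(x)V_i(\mathbf N(\mu))-|x'|_1-\zeta(\mu(X)).$$

The smooth function $\zeta$ vanishes on $[0,3R/4]$ and is so large at $R$ that $k^0_\mu\le-1$ when $\mu(X)=R$. We work in a small neighbourhood $\mathcal N$ of $k^0$ in $Q^r$. For $k\in\mathcal N$, the set $M$ is positively invariant and each $k_\mu$ decreases strictly in every coordinate of $x'$.

Let $\nu$ be a finite non-negative measure on $X\setminus\{p_1,p_2,p_3\}$. Fix a small $m_*>0$, and write $\langle\lambda\rangle=\lambda\min(1,m_*/\lambda(X))$ for a measure $\lambda$. Consider the following system in $\mathbb R^3\times C(X)$:

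$$\dot z_i=k_\mu(p_i),\qquad\dot u=k_\mu,\qquad\mu=\mu^z+\langle e^u\nu\rangle. \tag{5}$$

As long as $(e^u\nu)(X)\le m_*$, the measure $\mu$ solves (1). For $\nu=0$ we call (5) the *resident system*.

The map $u\mapsto\langle e^u\nu\rangle$ is $2m_*$-Lipschitz from the maximum norm to total variation. So (5) differs from the resident system of $k^0$ by a field whose size and Lipschitz constant are $O(m_*+\|k-k^0\|)$, uniformly in $\nu$. Take $\theta$ as the independent variable and apply Gronwall's inequality. On $S_\sigma\times C(X)$ the return map is

$$\xi^+=8(\xi-\sigma/2)+E_1,\quad\eta^+=\eta/8+\sigma/2+E_2,\quad u^+=u+F(\xi,\eta)+E_3. \tag{6}$$

Here $F$ is a fixed smooth map. The sizes and Lipschitz constants of the $E_i$ are at most $\varepsilon$, which can be made as small as we wish by shrinking $m_*$ and $\mathcal N$.

**Lemma 1.** *For small $m_*$ and $\mathcal N$ there is a constant $C_0$, independent of $k\in\mathcal N$ and of $\nu$, such that $u$ changes by at most $C_0$ during a turn and the following hold.*

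1. *Each itinerary $\sigma_0\sigma_1\ldots$ is realized by a unique orbit that starts at $\theta=\eta=0$, $u=0$ and visits $S_{\sigma_i}$ at its $i$th return.*
2. *If two itineraries share their first $L$ letters, the values of $u$ at each of the returns $0,\dots,L$ differ by at most $C_0$.*
3. *For each finite word $w$, the resident system has a unique closed $z$-orbit with itinerary $www\ldots$. The time $T_w$ it takes to follow $w$, and the function*
$$\varphi_w=\int_0^{T_w}k_{\mu^{z(t)}}\,dt\in C^r(X),$$
*depend continuously on $k$. Moreover $\varphi_w(p_i)=0$.*
4. *Suppose an orbit follows $w$ for $n$ consecutive repetitions. The increment of $u$ over this block differs from $n\varphi_w$ by at most $C_0(1+\sum m_i)$, where $m_i$ is the maximum of $(e^u\nu)(X)$ during the $i$th turn of the block.*

*Proof.* Give $y=(\eta,u)$ the norm $\max(|\eta|,\gamma\|u\|)$. Choose $\gamma$, and then $\varepsilon$, so small that the terms $F,E_1,E_2,E_3$ together have Lipschitz constant at most $1/10$ in the norm $\max(|\xi|,|y|)$. For two points over one strip, $|\Delta y|\le|\Delta\xi|$ then implies
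$$|\Delta y^+|\le|\Delta\xi^+|,\qquad |\Delta\xi^+|\ge7|\Delta\xi|.$$
Take a 1-Lipschitz graph over $\xi\in[-1,1]$ with $|\eta|\le1$. The image of its part over either strip contains another such graph. Starting from the graph $y=0$, nested intervals give statement 1. Statement 2 follows from $\gamma\|\Delta u\|\le|\Delta\xi|\le2$.

For statement 3, solve the first equation of (6) for the explicit term $\xi$. Together with the second equation, this defines a contraction on cyclic sequences in $\prod_i S_{w_i}$. Its fixed point depends continuously on $k$. The number $\varphi_w(p_i)$ is the increment of $z_i$ along a closed orbit, so it is zero.

For statement 4, one step of (5) differs from a step of the resident system of $k$ by $O(m_i)$. Compare the orbit with the closed one, and put $\Delta_i=|\Delta\xi_i|+|\Delta\eta_i|$. Then

$$|\Delta\xi_i|\le\tfrac18|\Delta\xi_{i+1}|+\varepsilon\Delta_i+Cm_i,\qquad|\Delta\eta_{i+1}|\le\tfrac18|\Delta\eta_i|+\varepsilon\Delta_i+Cm_i.$$

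Summation gives $\sum\Delta_i\le C(1+\sum m_i)$. The increments of $u$ at step $i$ differ by at most $C(\Delta_i+m_i)$, which proves the claim. ∎

Let $\mathcal K(k)$ be the set of finite combinations $\sum_w\beta_w\varphi_w$ with positive weights. Its elements vanish at the $p_i$ and decrease strictly in $x'$.

### 3.2 Steering infinitely many traits

Take distinct points $x_1,x_2,\ldots\in(0,1)$ and points $y_1,y_2,\ldots\in X$, all different from the $p_i$. Consider the following condition, in which $j$ runs from $1$ to $n$.

$(\mathrm S_n)$ *For each $s\in\{\pm1\}^n$ there is $g\in\mathcal K(k)$ with $s_jg(x_j)>0$ and $g(y_j)<0$.*

**Proposition 4.** *Suppose that $(\mathrm S_n)$ holds for all $n$ and that the $y_j$ are dense in $X$. Then (1) has a solution with $\operatorname{supp}\mu_0=X$ and an $\omega$-limit distribution that has an atom at every $x_j$.*

*Proof.* We take $\nu=\sum_jc_j(\delta_{x_j}+\delta_{y_j})$, with weights chosen below. For a finite word $W$, let $\hat u(W)$ be the value of $u$ at the end of $W$ on the orbit with itinerary $W111\ldots$. By Lemma 1, any other continuation changes this value by at most $C_0$. Put $\hat m(W)=[\nu,e^{\hat u(W)}]$.

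*Moves.* For $g=\sum\beta_w\varphi_w$, let $W'$ be the concatenation of the words $w$, each repeated $\lfloor T\beta_w\rfloor$ times. On any orbit whose itinerary begins with $WW'$, the mass of $e^u\nu$ during the block $W'$ is at most $\hat m(W)e^{C_0(1+|W'|)}$. If this is at most $1/|W'|$, Lemma 1 gives
$$\hat u(WW')-\hat u(W)=Tg+O(1),$$
with a remainder bound independent of $T$, $W$ and $\nu$.

Taking $T$ large in $(\mathrm S_n)$, we obtain words $W_{n,s}$ and constants $D_n\ge1$ and $\delta_n\in(0,1]$, all independent of $\nu$, with the following property. If $\hat m(W)\le\delta_n$, the mass of $e^u\nu$ stays below $m_*$ during the appended block $W_{n,s}$, and the increment $G$ of $\hat u$ satisfies

$$\|G\|\le D_n,\qquad s_jG(x_j)\ge1,\qquad G(y_j)\le-1\qquad(j\le n). \tag{7}$$

We may assume that $D_n$ increases and $\delta_n$ decreases.

A *move of level $n$ with target $-H$* appends $W_{n,s}$, where $s_j=1$ if $\hat u(x_j)<-H$ and $s_j=-1$ otherwise. While (7) holds, repeated moves bring each $\hat u(x_j)$, $j\le n$, closer to $-H$ by at least one per move, until it is within $D_n$ of the target. It then stays within $D_n$. It never rises above the larger of its initial value and $-H+D_n$.

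*Schedule.* Define recursively

$$H_n=D_n+\log(4/\delta_n),\qquad B_n=H_n+D_n+2nD_n\sum_{i<n}\tau_i,$$
$$\tau_n=\lceil B_n+2H_{n+1}+D_{n+1}\rceil,\qquad c_n=2^{-n-2}\delta_ne^{-B_n}.$$

A *phase of level $n$* consists of $\tau_n$ moves of that level. A descending phase has target $-H_{n+1}$, and an ascending phase has target $-H_n$. *Round $q$* consists of descending phases of levels $1,\dots,q$, followed by ascending phases of levels $q,\dots,1$. Running rounds $1,2,3,\ldots$ defines an infinite itinerary.

We verify four statements together, by induction on the moves.

(i) At the end of a phase of level $n$ with target $-H$, we have $|\hat u(x_j)+H|\le D_n$ and $\hat u(y_j)\le-H$ for $j\le n$.

Indeed, by (i) for the previous phase and by (iii), the values $|\hat u(x_j)|$ and $\hat u(y_j)$ start at most $\max(B_n,H_{n+1}+D_{n+1})$. So $\tau_n$ moves suffice.

(ii) During a phase of level $n$, we have $\hat u(x_j),\hat u(y_j)\le-H_n+D_n=\log(\delta_n/4)$ for $j<n$.

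This holds at the start of the phase by (i), since $-H_n+D_n$ decreases with $n$. The moves preserve it.

(iii) At all times $\hat u(x_j),\hat u(y_j)\le B_j$. Moreover, $|\hat u(x_j)|\le B_j$ throughout phases of level less than $j$ and at the end of each round.

Indeed, an uninterrupted run of phases of level less than $j$ contains at most $2j\sum_{i<j}\tau_i$ moves, each of size at most $D_j$. The run begins either from $\hat u=0$ or at the end of an ascending phase of level $j$, where (i) applies. Phases of level $j$ preserve the upper bound, and higher levels are covered by (ii).

(iv) Before each move of level $n$ we have $\hat m\le\delta_n$, so (7) applies.

Indeed, (ii) and (iii) give
$$\hat m\le\frac{\delta_n}2\sum_{j<n}c_j+2\sum_{j\ge n}c_je^{B_j}\le\delta_n.$$

By (iv), the truncation in (5) is never active on the resulting orbit. The orbit is therefore a solution of (1), and its initial support is $X$. By (iii), at the end of every round the mass at $x_j$ is at least $c_je^{-B_j-C_0}$. The same bound holds for every weak$^*$ limit point along these times. ∎

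### 3.3 Flat maxima persist and produce new peaks

Put $\ell=2\lfloor r/2\rfloor$.

**Lemma 2.** *Let $I$ be a compact interval with interior point $b$, and let $c>0$. Let $f,g_0,\dots,g_\ell$ tend in $C^r(I)$ to $-c(x-b)^{\ell+2},1,x-b,\dots,(x-b)^\ell$ respectively. Then eventually there are numbers $t_i$, tending to zero, such that $F=f+\sum t_ig_i$ is non-positive on $I$ and has zero $r$-jet at an interior point.*

*Proof.* Let $L=\partial^\ell+\sum_{i<\ell}\alpha_i(x)\partial^i$ be the operator that annihilates $g_0,\dots,g_{\ell-1}$. It exists because their Wronskian does not vanish, and the continuous coefficients $\alpha_i$ tend uniformly to zero. Hence $Lg_\ell\to\ell!$, and $Lf$ tends to a negative multiple of $(x-b)^2$.

Let $Lf/Lg_\ell$ attain its maximum, denoted $-t_\ell$, at the point $y$. Then $y\to b$ and $t_\ell\to0$. Choose $t_0,\dots,t_{\ell-1}$ so that the $(\ell-1)$-jet of $F$ vanishes at $y$. These numbers also tend to zero.

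We have $LF\le0$, with equality at $y$, so $F^{(\ell)}(y)=0$. Moreover,
$$F(x)=\int_y^xG(x,s)\,LF(s)\,ds,$$
where $G$ is the Cauchy function of $L$. Since the $\alpha_i$ are small, $\partial_x^{\ell-1}G>0$ on $I\times I$. So $G(x,s)$ has the sign of $(x-s)^{\ell-1}$, which is the sign of $x-s$. Hence $F\le0$ on both sides of $y$. If $r=\ell+1$, this inequality also forces the odd derivative $F^{(r)}(y)$ to vanish. ∎

Call $f\in\mathcal K(k)$ *flat for $x_1,\dots,x_n$* if its restriction to the edge is non-positive, vanishes at each $x_j$, and has zero $r$-jet at some point of $(0,1)$ other than the $p_i$ and the $x_j$. For $k^0$, every $\varphi_w$ vanishes on the edge, so it is flat with $n=0$.

**Proposition 5.** *Let $k\in\mathcal N$ have a flat function for $x_1,\dots,x_n$. Let $y_1,\dots,y_n$ differ from the $p_i$ and the $x_j$. Let $Y\subset X$ be open and non-empty. Then every neighbourhood of $k$ contains a non-empty open set $O$ for which there are new points $x_{n+1}\in(0,1)$ and $y_{n+1}\in Y$ with the following property: every system in $O$ satisfies $(\mathrm S_{n+1})$ and has a flat function for $x_1,\dots,x_{n+1}$.*

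*Proof.* We work with restrictions to the edge. Let $f=\sum_{w\in\mathcal W}\beta_w\varphi_w$ be the flat function.

*Step 1: a new shape.* Multiply $f$ by $1-\chi((x-b_0)/\rho)$, where $b_0$ is its flat point and $\chi$ is a smooth cutoff with values in $[0,1]$, equal to one near zero. Since the $r$-jet at $b_0$ vanishes, the $C^r$ norm of the change tends to zero with $\rho$. The new function is non-positive and vanishes on an interval.

In the interior of that interval choose distinct points $x_{n+1}$ and $b$, different from all earlier points. Put $Z=\{p_1,p_2,p_3,x_1,\dots,x_{n+1}\}$, and choose $y_{n+1}\in Y\setminus(Z\cup\{b\})$. Subtracting a small smooth non-negative function, we obtain $\tilde f$, arbitrarily $C^r$-close to $f$, such that:

- $\tilde f=\tilde f'=0$ and $\tilde f''<0$ on $Z$;
- $\tilde f=-c(x-b)^{\ell+2}$ near $b$, for some $c>0$;
- $\tilde f<0$ off $Z\cup\{b\}$.

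Choose three groups of smooth *control functions* $e_\alpha$, supported in disjoint neighbourhoods of the points of $Z\cup\{b\}$:

- for each $z\in Z$, a function equal to $x-z$ near $z$;
- for each $x_j$, a function equal to $1$ near $x_j$;
- for $0\le i\le\ell$, a function equal to $(x-b)^i$ near $b$.

All of them vanish at the $p_i$.

*Step 2: realization.* We find $\tilde k$ close to $k$, a finite set $\mathcal W$, positive weights $\beta_w$ and real numbers $\lambda_{\alpha w}$ such that

$$\tilde f=\sum_w\beta_w\varphi_w(\tilde k),\qquad e_\alpha=\sum_w\lambda_{\alpha w}\varphi_w(\tilde k). \tag{8}$$

First add to $k_\mu$ the difference between a Bernstein polynomial, of high fixed degree, of its restriction to the edge and that restriction. This perturbation is small in $Q^r$, because the values of $k$ and $k'$ form compact sets. For the new system, all pairs $(\varphi_w,T_w)$ lie in one finite-dimensional space.

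Enlarge $\mathcal W$, giving the new words tiny positive weights. We may assume that its words represent distinct closed orbits. If $\mathcal W$ is large enough, there are linearly independent vectors $(\lambda'_{\alpha w})_w$, one for each control function, with
$$\sum_w\lambda'_{\alpha w}\varphi_w=0,\qquad\sum_w\lambda'_{\alpha w}T_w=0.$$

The closed orbits are disjoint, so a smooth function of $\mathbf N(\mu)$ can have any prescribed integrals along them. Choose such functions $\chi_\alpha$ with
$$\sum_w\lambda'_{\alpha w}\int_0^{T_w}\chi_{\alpha'}\,dt=\delta_{\alpha\alpha'}.$$
Add $\tau\sum_\alpha\chi_\alpha(\mu)e_\alpha(x)$ to the system, with $\tau>0$ small. The resident $z$-dynamics does not change, since $e_\alpha(p_i)=0$. The second identity in (8) now holds with $\lambda=\lambda'/\tau$.

Finally add
$$a=\frac{\tilde f-\sum_w\beta_w\varphi_w}{\sum_w\beta_wT_w}.$$
This function is small in $C^r$ and vanishes at the $p_i$. It changes $\varphi_w$ by $T_wa$. This yields the first identity in (8) and preserves the second.

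*Step 3: persistence.* For a system $\hat k$ near $\tilde k$, define $\hat f$ and $\hat e_\alpha$ by the right-hand sides of (8), with the same coefficients. They tend to $\tilde f$ and $e_\alpha$ in $C^r$ as $\hat k\to\tilde k$. Since all $\beta_w$ are positive, $\hat f+\sum t_\alpha\hat e_\alpha$ belongs to $\mathcal K(\hat k)$ for small $t_\alpha$.

At $\tilde k$, the combination $\sum\beta_w\varphi_w$ is zero at the $x_j$ and negative at the $y_j$. For $y_j$ off the edge, this uses the strict decrease in $x'$. Adding small multiples of the second group of controls gives any signs at the $x_j$. These strict inequalities persist for nearby systems, which proves $(\mathrm S_{n+1})$.

The first two groups of controls are dual to the functionals $F\mapsto F'(z)$, $z\in Z$, and $F\mapsto F(x_j)$. Correct $\hat f$ and each perturbed control of the third group by combinations of the first two perturbed groups, so that all these functionals vanish on them. The corrections tend to zero as $\hat k\to\tilde k$.

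Apply Lemma 2 to the corrected functions on a fixed small interval $I$ around $b$. We obtain $F\in\mathcal K(\hat k)$, tending to $\tilde f$ in $C^r$, which is non-positive on $I$ and has zero $r$-jet at an interior point. On $Z$ we have $F=F'=0$, and $F''<0$ on fixed neighbourhoods of its points. On the rest of the edge $\tilde f$ is bounded above by a negative constant, so $F<0$ there. Thus $F$ is flat for $x_1,\dots,x_{n+1}$. ∎

### 3.4 Proof of Theorem 1(b) for $r\ge2$

Let $Y_1,Y_2,\ldots$ be a base of non-empty open sets of $X$. Apply Proposition 5 to $k^0$ and $Y_1$. Call the resulting open set $U\subset\mathcal N$ the set of generation one.

Inside each set of generation $n$, choose a maximal disjoint family of open sets given by Proposition 5 with $Y=Y_{n+1}$. These form generation $n+1$. By Proposition 5, their union is dense in the parent set.

Hence the union of each generation is open and dense in $U$, and the intersection of these unions is residual. A system in the intersection lies in one nested chain of sets. The chain provides sequences $x_j$ and $y_j\in Y_j$ for which all the conditions $(\mathrm S_n)$ hold. Proposition 4 completes the proof. ∎

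## 4 Rough reproduction coefficients

### 4.1 Proof of Theorem 1(b) for $r=0,1$

In this range equilibria suffice. Let $x_c$ be the centre of $X$, and let $U\subset Q^r$ be the open ball of radius $R/4$ around
$$R/2-\mu(X)-4R|x-x_c|^2.$$
For $k\in U$, the coefficient is negative on $\partial X$, negative everywhere if $\mu(X)\ge3R/4$, and positive at $x_c$ if $\mu=0$.

Call $\mu^*$ *saturated* if $k_{\mu^*}\le0$ and $[\mu^*,k_{\mu^*}]=0$. By the Kakutani–Fan–Glicksberg theorem, some $\mu^*\in M$ maximizes $\nu\mapsto[\nu,k_{\mu^*}]$ over $M$. If $k_{\mu^*}$ were positive somewhere, $\mu^*$ would have mass $R$, which is impossible. So $\mu^*$ is saturated. It is non-zero, has mass less than $3R/4$, and is supported in the interior of $X$.

*Generically, saturated distributions have no atoms.* The systems that have a saturated distribution with an atom of mass at least $1/n$ form a closed subset of $U$. Given a smooth $k$, add

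$$\varepsilon\int\sqrt{|x-y|^2+h^2}\,\mu(dy),\qquad 0<h\le1.$$

This term is $O(\varepsilon)$ in $Q^1$, uniformly in $h$, and it is convex in $x$. At such an atom its second derivative in any direction is at least $\varepsilon/(nh)$. For small $h$ the atom cannot be a maximum point of the perturbed coefficient. So the closed set is nowhere dense.

*Generically, $\{k_{\mu^*}<0\}$ is dense for every saturated $\mu^*$.* The systems for which some saturated $\mu^*$ has $k_{\mu^*}=0$ on a given ball form a closed set. It is nowhere dense by Propositions 2 and 3.

Fix a system with both properties and a saturated $\mu^*$. Put $f=k_{\mu^*}$, and choose a dense sequence $y_j$ with $f(y_j)<0$. The measure

$$\mu_t=e^{w_t}\Big(\mu^*+\sum_jc_je^{tf(y_j)}\delta_{y_j}\Big)$$

solves (1) if $\dot w=k_{\mu_t}-f$. It lies in $M$ if $\|w_t\|\le1/10$ and $\sum c_j\le R/10$. We make the $c_j$ positive one at a time, starting from $w^0=0$.

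Suppose $w^n$ is an exponentially decaying solution with $c_j=0$ for $j>n$. The operator $Ag=\int k'(\mu^*,y)g(y)\,\mu^*(dy)$ is compact on $C(X)$, so its spectrum is countable. Choose $\gamma>0$ smaller than the decay rate of $w^n$ and than $|f(y_j)|$ for $j\le n+1$, such that $A+\gamma$ has no imaginary spectrum.

Consider the map $w\mapsto\dot w-k_{\mu_t}+f$ from $C^1$ paths to continuous paths in $C(X)$, both with the weight $e^{\gamma t}$ in the supremum norm. This map and its derivative are continuous in $(w,c_{n+1})$, because $k'$ is uniformly continuous. At $(w^n,0)$ the derivative is $d/dt-A(t)$, where $A(t)\to A$ in norm.

The derivative has a bounded right inverse. For constant $A$ this follows from the exponential dichotomy of $A+\gamma$. On $[T,\infty)$ with $T$ large it follows by a Neumann series, and the resulting solution is then extended back to $[0,T]$.

The implicit function theorem now gives an exponentially decaying solution $w^{n+1}$ with $0<c_{n+1}<2^{-n}R/20$ and $\sup_t\|w^{n+1}_t-w^n_t\|<2^{-n}/20$.

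In the limit we obtain a solution with full support and $\mu_t\ge e^{-1/10}\mu^*$ for all $t$. Since $\mu^*$ is non-zero and has no atoms, all its $\omega$-limit distributions have uncountable support. ∎

### 4.2 Continuous systems: selection without atoms

Now let $X$ be any compact metric space without isolated points, with metric $\rho$. Let $Q=C(M,C(X))$ be the space of systems considered in [1].

**Theorem 3.** *The following holds outside a completely thin subset of $Q$. Every solution in $M$ with $\operatorname{supp}\mu_0=X$, whose time-averaged mass does not tend to zero, has a non-zero $\omega$-limit distribution without atoms.*

*Proof.* Let $O_q$ be the interior of the set of systems for which, for some $\delta>0$, all solutions with full support satisfy

$$\limsup_{t\to\infty}\frac1t\int_0^t(\mu_\tau\otimes\mu_\tau)\{\rho(x,y)<\delta\}\,d\tau\le\frac{2R^2}q. \tag{9}$$

We show that any compact family of systems can be moved into $O_q$ by a translation of norm at most $\varepsilon$. As in Section 2.4, the complement of $\bigcap_q O_q$ is then completely thin.

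The coefficients of the family are equicontinuous. Choose a net of $n$ points so fine that, between any point of $X$ and a nearest point of the net, each coefficient changes by at most $\varepsilon/4$. Put $\eta=\varepsilon/(4R)$ and $\gamma=\eta R/(3nq)$. Around the net points take disjoint closed balls $B_i$ on which each coefficient oscillates by at most $\gamma$.

In the interior of $B_i$ choose $q$ points $x_{is}$. Take continuous functions $0\le\psi_{is}\le1$ with pairwise disjoint supports in $B_i$ and $\psi_{is}(x_{is})=1$. Translate the family by

$$\sum_{i,s}\psi_{is}(x)\big(\varepsilon-\eta[\mu,\psi_{is}]\big).$$

Take any system within $\gamma$ of the translated family, and a solution (2) with full support. Write $a_{is}=[\mu_t,\psi_{is}]$ and $m_i=\mu_t(B_i)$. Equicontinuity of $u_t/t$ and full support give
$$u_t(x_{is})\le\log m_i+o(t)\le o(t).$$
Every point outside the balls has a coefficient smaller, by at least $\varepsilon/4$, than that of some $x_{is}$. So the mass outside the balls tends to zero.

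Consider the Burg-type functional
$$S=\sum_i\Big(\frac1q\sum_su_t(x_{is})-\log m_i\Big).$$
We have just seen that $S\le o(t)$. Put $m'=\sum_i(m_i-\sum_sa_{is})\ge0$. Differentiating and using $m_i\le R$, we get

$$\dot S\ge\sum_i\Big(-3\gamma-\frac\eta q\sum_sa_{is}+\varepsilon\,\frac{m_i-\sum_sa_{is}}{m_i}+\eta\,\frac{\sum_sa_{is}^2}{m_i}\Big)\ge-\frac{2\eta R}q+\frac\eta R\Big(4Rm'+\sum_{i,s}a_{is}^2\Big).$$

Hence the upper time average of $4Rm'+\sum a_{is}^2$ is at most $2R^2/q$. If $\delta$ is smaller than the distances between the supports of the $\psi_{is}$, the integrand in (9) is at most $\sum a_{is}^2+2Rm'+o(1)$. This proves (9).

Now let $k\in\bigcap_qO_q$. Let $P$ be a limit point of the occupation measures $t^{-1}\int_0^t\delta_{\mu_\tau}\,d\tau$, along times at which the averaged mass is bounded away from zero. Then $P$ is carried by the $\omega$-limit set and gives positive weight to non-zero distributions. The integrand in (9) is lower semicontinuous in $\mu$, so
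$$\int(\mu\otimes\mu)\{x=y\}\,P(d\mu)=0.$$
Thus $P$-almost every $\mu$ has no atoms. ∎

The support of such a distribution is a perfect set. For almost every system it is also totally disconnected, by Gorban's theorem with $\varepsilon_n=1/n$. It is therefore a Cantor set.

## 5 Conclusion: Main results about finite selection

1. For $C^\infty$ systems, "almost finite" can be replaced by "finite". The number of points is locally uniformly bounded on an open dense set of systems, and the exceptions are completely thin.
2. A generic intrinsic growth rate is enough for this, whatever the smooth bounded interactions. From an initial density bounded below by a positive constant, the mass concentrates at a power rate on a bounded number of possibly moving peaks.
3. No finite smoothness suffices. For every finite $r$, infinitely many traits coexist for generic systems in an open subset of $Q^r$.
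4. In the continuous class, the almost finite supports of [1] are in general not finite: almost every system produces Cantor supports along every solution with full support whose time-averaged mass does not tend to zero.

Two questions are left open. The proof of Theorem 2 gives no useful numerical value of $N$. The solutions in Theorem 1(b) start from specially chosen distributions with full support, and we do not know whether infinite coexistence also occurs for typical initial distributions when $1\le r<\infty$.
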